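\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\PP}{\mathbf{P}^1}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\hodge}{\mathbb{E}}
\newcommand{\M}{\overline{M}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\br}{\mathrm{br}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\Aut}{\mathrm{Aut}}

\title[Double covers and the multiple cover formula]
{Double covers of the sphere and the multiple cover formula for the disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Katz and Liu that localization
produces the Ooguri--Vafa multiple cover formula for a disc, in every genus
and degree and for any number of boundary circles. No evaluation of a Hodge
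integral is assumed. A single integral over degree two stable maps to $\PP$,
which is zero for dimension reasons, shows that the ratio $G$ of the disc
series to its predicted value satisfies $G(2\lambda)=G(\lambda)^2$. This
forces $G=1$.
\end{abstract}

\maketitle

\section{Introduction}

String dualities often predict the sum of an enumerative series over all
genera at once. For open strings, the basic example is a rigid holomorphic
disc in a Calabi--Yau threefold with boundary on a special Lagrangian
submanifold. According to Ooguri--Vafa~\cite{OV}, its covers of degree $d$
contribute $1/(2d\sin(d\lambda/2))$, where $\lambda$ is the string coupling.

Katz--Liu~\cite{KL} derived this formula from a localization formula for
bordered stable maps, and Li--Song~\cite{LS} reached it through relative
stable maps. What these calculations yield is an expression in the Hodge
integrals
\[
b_0=1,\qquad b_g=\int_{\M_{g,1}}\psi^{2g-2}\lambda_g\quad(g\ge1).
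\]
The sine is then supplied by a theorem of Faber--Pandharipande~\cite{FP}:
\begin{equation}\label{sine}
B(\lambda):=\sum_{g\ge0}b_g\lambda^{2g}=\frac{\lambda/2}{\sin(\lambda/2)}.
\end{equation}
This is the hard step. Its two standard proofs compute all the integrals
$\int\psi^{2g-2+i}\lambda_{g-i}$ together. The one in \cite{FP} varies the
linearizations in two integrals over degree one maps, eliminates an auxiliary
family of cubic Hodge integrals, and finishes with a degeneracy calculation
for hyperelliptic curves. The other combines the formula of
Ekedahl--Lando--Shapiro--Vainshtein~\cite{ELSV} with the enumeration, in all
degrees, of covers having a point of total ramification
(Shapiro--Shapiro--Vainshtein~\cite{SSV}).

Our purpose is to prove the main results of Katz and Liu
\cite[Proposition~7.1 and Theorem~7.2]{KL}, including the step \eqref{sine},
from one relation. The idea is that a curve contracted to the center of the
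disc contributes a factor which depends only on the torus weights at that
point. The same weights occur at $0\in\PP$ for the bundle
$\Oh\oplus\Oh(-1)$, and in degree two the corresponding integral vanishes.
Written out, this vanishing is the identity
\begin{equation}\label{dup}
\lambda\sin\lambda\;B(2\lambda)=2(1-\cos\lambda)\,B(\lambda)^2,
\end{equation}
which determines $B$. We use one linearization and no auxiliary unknowns, and
we never need the full expression for a virtual normal bundle. The only
enumerative input is that an even number of distinct points of $\PP$ is the
branch locus of exactly one double cover.

The theorem of \cite{KL} is conditional on a virtual class and a localization
formula for bordered maps; see Liu~\cite{L} for work on these foundations.
The role of these hypotheses is to give formula \eqref{defC} below, which may
also be read as a definition. We start from that formula and assume nothing
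further about bordered maps.

The paper is arranged as follows. Section~\ref{background} defines the
invariants and states the three general results we quote: Mumford's relation,
virtual localization, and the branch morphism. Section~\ref{torus} contains
the local calculations. In Section~\ref{main} we state the main results and
reduce them to \eqref{dup}, which is proved in Section~\ref{final}.

Several ingredients are borrowed. Section~\ref{torus} is a shortened form of
calculations in \cite{FP,KL}. The use of the branch morphism in
Section~\ref{normal} is due to Fantechi--Pandharipande~\cite{FaP} and
Graber--Vakil~\cite{GV}; we need it only in degree two, where it takes a few
lines. Extracting relations from vanishing integrals, in particular for
$\Oh\oplus\Oh(-1)$, goes back to \cite{FP}, and Cavalieri~\cite{C} uses this
bundle on spaces of admissible double covers. The closest work we know is
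Okounkov--Pandharipande~\cite{OP}, where the same bundle gives bilinear
relations between linear and cubic Hodge integrals. There \eqref{sine} is an
input, and our linearization corresponds to a parameter value excluded from
the bilinear relations. What we add is the observation that at this value the
unpointed degree two relation is a functional equation for $B$ alone.

\section{Localization and multiple covers}\label{background}

Let $U(1)$ rotate $\PP$, with affine coordinate $z$, so that $T_0\PP$ has
weight $1$. We write $(w)$ for a complex line of weight $w$, and say that a
line bundle on $\PP$ has weights $[a,b]$ if its fibers at $0$ and $\infty$
are $(a)$ and $(b)$. Cohomology has rational coefficients and $e$ is the
equivariant Euler class. All our expressions are homogeneous, so we set the
equivariant parameter equal to $1$.

For the Hodge bundle $\hodge$ in genus $k$, put $\lambda_i=c_i(\hodge)$ and
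$\Lambda(w)=e(\hodge^\vee\otimes(w))$. Then $\Lambda(0)=(-1)^k\lambda_k$, and
the relation $c(\hodge)c(\hodge^\vee)=1$ of Mumford~\cite[5.4]{M} reads
\begin{equation}\label{mumford}
\Lambda(1)\Lambda(-1)=(-1)^k.
\end{equation}

\subsection{Covers of the sphere}\label{sphere}

The stack $M=\M_{g,0}(\PP,d)$ has virtual dimension $r=2g-2+2d$. Let
$f\colon\Sigma\to\PP$ be a fixed point of $M$. Each noncontracted component
of $\Sigma$, called an \emph{edge}, is a sphere mapped by $x\mapsto x^n$ for
some $n$. Each connected component $Z$ of $f^{-1}\{0,\infty\}$, called a
\emph{vertex}, is a curve or a point. We write $k(Z)$ for its arithmetic
genus, taken to be zero for a point, and $s(Z)$ for the number of edges
meeting it.

The fixed components $F$ are smooth stacks, and the localization theorem of
Graber--Pandharipande~\cite{GP} states that
\begin{equation}\label{loc}
\int_{[M]^{\vir}}\alpha=\sum_F\int_F\frac{\alpha|_F}{e(N_F^{\vir})}
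\end{equation}
for every equivariant class $\alpha$. Here $N_F^{\vir}$ is the moving part of
\begin{equation}\label{nvir}
H^0(\Sigma,f^*T)-H^1(\Sigma,f^*T)+\Def(\Sigma)-\Aut(\Sigma),
\end{equation}
where $T$ is the tangent bundle of the target and the last two terms are the
infinitesimal deformations and automorphisms of the domain.

Fantechi--Pandharipande~\cite[Theorem~1 and Proposition~2]{FaP} extend the
classical branch divisor to an equivariant morphism
$\br\colon M\to\mathrm{Sym}^r\PP=\mathbf{P}^r$. The integral of
$\br^*[\mathrm{pt}]$ over $[M]^{\vir}$ is the number of smooth connected
covers with a given general branch divisor, each divided by the order of its
automorphism group. For a fixed map, their pointwise formula says that a
vertex $Z$ meeting edges of degrees $n_1,\dots,n_{s(Z)}$ contributes
\begin{equation}\label{mult}
2k(Z)+2(s(Z)-1)+\sum_i(n_i-1)
\end{equation}
to the multiplicity of $\br(f)$ at $f(Z)$; see also \cite[Section~3]{GV}.

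\subsection{Covers of the disc}\label{disc}

We recall the setting of \cite[Sections 5--7]{KL}. The disc is
$D=\{|z|\le1\}$. Its normal bundle is $N=D\times\C^2$, with fiber coordinates
$(u,v)$, and the Lagrangian imposes the boundary condition
\[
N_\R=\{v=\bar z\bar u\}\subset N|_{S^1}.
\]
The action relevant to the Ooguri--Vafa formula ($a=0$ in \cite{KL}) is
$\zeta\cdot(z,u,v)=(\zeta z,\zeta^{-1}u,v)$. For a bordered map $f$, sections
of $f^*N$ and $f^*T$ are always required to have boundary values in $N_\R$
and $T_{S^1}$.

Consider stable maps to $(D,S^1)$ of genus $g$ whose $h$ ordered boundary
circles have winding numbers $n_1,\dots,n_h\ge1$, and put $d=\sum n_i$. A
fixed map has $h$ edges, which are discs mapped by $x\mapsto x^{n_i}$, and a
single vertex, which lies over $0$. Integration over the fixed locus $F$ is
$1/(n_1\cdots n_h)$ times integration over $\M_{g,h}$, where $\M_{0,1}$ and
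$\M_{0,2}$ stand for points. The Katz--Liu invariant is
\begin{equation}\label{defC}
C(g;h|d;n_1,\dots,n_h)=\int_F\frac{e(H^1(\Sigma,f^*N))}{e(N_F^{\vir})},
\end{equation}
with $N_F^{\vir}$ again the moving part of \eqref{nvir}. For this action the
orientation convention of \cite{KL} is as follows. Spaces attached to
contracted curves and nodes have their complex orientations, and the
nontrivial representations in the cohomology of a disc are oriented so that
their weights are positive.

\section{Torus action}\label{torus}

\subsection{Weights on a disc}

\begin{lm}\label{zero}
$C(0;1|d;d)=1/d^2$.
\end{lm}

\begin{proof}
The only fixed map is $f(x)=x^d$, and the function $x^{-j}$ has weight $j/d$.
For a bundle $V$ on the closed disc with boundary condition $V_\R$, the groups
$H^0$ and $H^1$ are the kernel and cokernel of the restriction map from
holomorphic sections of $V$ to real analytic sections of $V|_{S^1}/V_\R$.
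Indeed, this map is surjective on sheaves, and $V$ without boundary condition
has no $H^1$.

For $f^*N$ the map is $(u,v)\mapsto v-x^{-d}\bar u$. The first term gives the
Fourier modes $x^n$ with $n\ge0$ and the second those with $n\le-d$. Hence
\[
H^0(f^*N)=0,\qquad H^1(f^*N)=\langle x^{-1},\dots,x^{-(d-1)}\rangle_\C .
\]
Write a section of $f^*T$ as $\phi(x)\,z\partial_z$, where $\phi$ has a pole
of order at most $d$ at $0$. The map is now $\phi\mapsto\mathrm{Re}\,\phi$.
It is onto, and its kernel consists of the functions
$ib+\sum_{j=1}^d(c_jx^{-j}-\bar c_jx^j)$ with $b\in\R$ and $c_j\in\C$. So
$H^1(f^*T)=0$, and the moving part of $H^0(f^*T)$ is
$\langle x^{-1},\dots,x^{-d}\rangle_\C$. The same argument for
$\phi(x)\,x\partial_x$ shows that $\Def(\Sigma)=0$ and that the moving part
of $\Aut(\Sigma)$ is $(1/d)$.

Everything in \eqref{defC} now cancels except the weight $1$ of $x^{-d}$ in
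the denominator and the weight $1/d$ of $\Aut(\Sigma)$ in the numerator.
Integration over $F$ gives another factor $1/d$.
\end{proof}

\subsection{Vertices over the origin}

We treat two situations together: the bundle $E=N$ on $D$, and the bundle
\[
E=W:=\Oh\oplus\Oh(-1)\quad\text{on }\PP,
\qquad\text{with weights }[-1,-1],\ [0,1].
\]
In both, $T_0=(1)$ and $E_0=(-1)\oplus(0)$. For a fixed component $F$ in
either situation, put
\[
I(F)=\int_F\frac{e(H^1(\Sigma,f^*E))}{e(N_F^{\vir})}.
\]
We may compute this on a finite cover of $F$ on which the edges are labeled.

Let $V$ be $N$ or $\Oh(-1)$. Then $f^*V$ has no nonzero section on any edge
$R$, so separating the edges from the vertices gives the exact sequence
\begin{multline}\label{norm}
0\to\bigoplus_Z V_{f(Z)}^{\oplus(s(Z)-1)}\to H^1(\Sigma,f^*V)\\
\to\bigoplus_Z H^1(Z,\Oh_Z)\otimes V_{f(Z)}\ \oplus\
\bigoplus_R H^1(R,f^*V)\to0 .
\end{multline}

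\begin{lm}\label{vanish}
If a vertex over $0$ meets more than one edge, then $I(F)=0$.
\end{lm}

\begin{proof}
The fiber $V_0$ contains $(0)$. By \eqref{norm}, the bundle $H^1(\Sigma,f^*E)$
therefore has a trivial subbundle of weight zero, and its Euler class
vanishes.
\end{proof}

\begin{lm}\label{tail}
Let $f$ be a fixed map and let $p\in f^{-1}(0)$ be a smooth point of $\Sigma$
on an edge of degree $n$. Glue a curve $(Z,q)\in\M_{k,1}$, $k\ge1$, to
$\Sigma$ at $p$ and contract it. This multiplies the integrand of $I$ by a
class on $\M_{k,1}$ whose integral is $n^{2k}b_k$.
\end{lm}

\begin{proof}
Call the new map $f'$. For $U=T$ or $E$ there is an exact sequence
\[
0\to\Oh_Z(-q)\otimes U_0\to f'^*U\to f^*U\to0 .
\]
Sections extend uniquely over $Z$, as constants. Thus $H^0$ is unchanged and
$H^1$ gains $\hodge^\vee\otimes U_0$. This multiplies the integrand by
$\Lambda(1)$ for $U=T$ and by $\Lambda(-1)\Lambda(0)$ for $U=E$.

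The moving part of $\Def-\Aut$ gains $T_p\Sigma=(1/n)$ from marking $p$, and
$T_p\Sigma\otimes T_qZ$ from smoothing the node. (On a disc, the first of
these cancels the moving automorphisms, with the same orientation.) By
\eqref{mumford}, the total factor is
\[
\frac{\Lambda(1)\Lambda(-1)\Lambda(0)}{\frac1n\left(\frac1n-\psi\right)}
=\frac{n^2\lambda_k}{1-n\psi},\qquad \psi=c_1(T_q^*Z).
\]
Since $\dim\M_{k,1}=3k-2$, its integral is $n^2\cdot n^{2k-2}b_k$.
\end{proof}

We call $Z$ a \emph{tail} of genus $k$. A tail of genus $0$ will mean no tail
at all, in agreement with $b_0=1$.

\section{Main results}\label{main}

\begin{pro}[{\cite[Proposition 7.1]{KL}}]\label{contribution}
For all $g\ge0$ and $d\ge1$ we have $C(g;1|d;d)=d^{2g-2}b_g$. All the
invariants with $h>1$ vanish.
\end{pro}

\begin{proof}
For $h=1$, a fixed map is $x\mapsto x^d$ with a tail of genus $g$, so
Lemmas~\ref{zero} and~\ref{tail} apply. For $h>1$, use Lemma~\ref{vanish}.
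\end{proof}

\begin{pro}\label{duplication}
The series $B(\lambda)=\sum_{g\ge0}b_g\lambda^{2g}$ satisfies \eqref{dup}.
\end{pro}

We postpone the proof to Section~\ref{final} and first deduce the multiple
cover formula. With $t/2$ the area of the disc, the all-genus potential is
\[
\mathcal F=\sum_{g\ge0}\ \sum_{h\ge1}\ \sum_{n_1,\dots,n_h\ge1}
\lambda^{2g+h-2}\,C(g;h|d;n_1,\dots,n_h)\,
y_1^{n_1}\cdots y_h^{n_h}e^{-dt/2}.
\]

\begin{thm}[{\cite[Theorem 7.2]{KL}}]\label{ov}
With $y=y_1$,
\[
\mathcal F=\sum_{d\ge1}\frac{y^de^{-dt/2}}{2d\sin(d\lambda/2)}.
\]
\end{thm}

\begin{proof}
Put $G(\lambda)=B(\lambda)\sin(\lambda/2)/(\lambda/2)$, an even power series
with constant term $1$. Since $2(1-\cos\lambda)=4\sin^2(\lambda/2)$, dividing
\eqref{dup} by $\lambda^2$ gives
\[
G(2\lambda)=G(\lambda)^2.
\]
If $c\lambda^n$ were the first nonzero term of $G-1$, we would have $n\ge2$
and $2^nc=2c$, which is impossible. So $G=1$, and \eqref{sine} holds. By
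Proposition~\ref{contribution},
\[
\mathcal F=\sum_{d\ge1}\frac{B(d\lambda)}{d^2\lambda}\,y^de^{-dt/2}
=\sum_{d\ge1}\frac{y^de^{-dt/2}}{2d\sin(d\lambda/2)}.\qedhere
\]
\end{proof}

\section{Final calculations}\label{final}

\subsection{Outline}

From now on we deal only with ordinary stable maps. The stack
$M_g=\M_{g,0}(\PP,2)$ has virtual dimension $2g+2$. At every point of it
$h^0(f^*\Oh)=1$ and $h^0(f^*\Oh(-1))=0$, so the spaces $H^1(\Sigma,f^*W)$
form a vector bundle of rank $g+(g+1)=2g+1$. The equivariant integral of its
Euler class has negative degree and is therefore zero. By \eqref{loc},
\begin{equation}\label{sumzero}
\sum_{F\subset M_g}I(F)=0 .
\end{equation}

A fixed map has one edge of degree two or two edges of degree one. By
Lemma~\ref{vanish}, we need only consider maps whose vertices over $0$ are
all tails. Removing these tails leaves a point of one of two fixed components
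of some $M_m$:
\begin{itemize}
\item $A_m$: one edge of degree two, with a curve of genus $m$ attached over
$\infty$ (nothing is attached if $m=0$);
\item $A'_m$: two edges of degree one, joined over $\infty$ by a curve of
genus $m$ (by a node if $m=0$).
\end{itemize}
Putting the tails back with Lemma~\ref{tail}, we can rewrite \eqref{sumzero}
as
\begin{equation}\label{relation}
\sum_{m+k=g}I(A_m)\,2^{2k}b_k+\sum_{m+k+l=g}I(A'_m)\,b_kb_l=0 .
\end{equation}
The pair $(k,l)$ is ordered. No symmetry factor arises, because ordering the
two edges gives a cover of degree two both of $A'_m$ and of the union of the
components with two tails. It remains to compute $I(A_m)$ and $I(A'_m)$.

\subsection{The obstruction bundle}

On both $A_m$ and $A'_m$, the summand $\Oh$ of $W$ contributes
$\hodge^\vee\otimes(-1)$ to $H^1(\Sigma,f^*W)$. By \eqref{norm}, the summand
$\Oh(-1)$ contributes $\hodge^\vee\otimes(1)$ and one further trivial line
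bundle. On $A_m$ this line is $H^1$ of the edge. It is spanned by the
\v{C}ech class $x^{-1}$, in the invariant trivialization of $\Oh(-1)$ over
$\C$, and has weight $1/2$. On $A'_m$ it is the fiber of $\Oh(-1)$ at
$\infty$, which has weight $1$. By \eqref{mumford}, the Euler class is a
constant in each case:
\begin{equation}\label{obs}
e(H^1(\Sigma,f^*W))|_{A_m}=\frac{(-1)^m}{2},\qquad
e(H^1(\Sigma,f^*W))|_{A'_m}=(-1)^m .
\end{equation}

\subsection{The virtual normal bundle}\label{normal}

Put $r=2m+2$. There is exactly one double cover of $\PP$ branched over $r$
given distinct points, and it has two automorphisms. Hence
\[
\int_{[M_m]^{\vir}}\br^*[\mathrm{pt}]=\frac12 .
\]
Lift $[\mathrm{pt}]$ to the equivariant class of the fixed point
$P_j=j[0]+(r-j)[\infty]$ of $\mathrm{Sym}^r\PP$. Local coordinates at $P_j$
are the elementary symmetric functions of $z$ at the $j$ points near $0$, and
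of $1/z$ at the $r-j$ points near $\infty$. The tangent weights are thus
$1,\dots,j$ and $-1,\dots,-(r-j)$. Since $r$ is even, $[P_j]$ restricts to
$(-1)^jj!\,(r-j)!$ at $P_j$. It restricts to zero at the other fixed points,
so \eqref{loc} gives
\[
\frac12=(-1)^jj!\,(r-j)!\sum_{F\subset\br^{-1}(P_j)}
\int_F\frac1{e(N_F^{\vir})}.
\]
By \eqref{mult}, a fixed map can have branch multiplicity $j\le1$ at $0$ only
if $k(Z)=0$ and $s(Z)=1$ for every vertex $Z$ over $0$. By stability, such a
vertex is a smooth point. The only fixed component over $P_1$ is therefore
$A_m$, and the only one over $P_0$ is $A'_m$. We conclude that
\begin{equation}\label{nor}
\int_{A_m}\frac1{e(N^{\vir})}=-\frac1{2\,(2m+1)!},\qquad
\int_{A'_m}\frac1{e(N^{\vir})}=\frac1{2\,(2m+2)!}.
\end{equation}

\subsection{Conclusion}

\begin{proof}[Proof of Proposition~\ref{duplication}]
Multiplying \eqref{obs} by \eqref{nor} and summing over $m$, we find
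\begin{align*}
\sum_{m\ge0}I(A_m)\lambda^{2m+2}
&=-\frac14\sum_{m\ge0}\frac{(-1)^m\lambda^{2m+2}}{(2m+1)!}
=-\frac{\lambda\sin\lambda}{4},\\
\sum_{m\ge0}I(A'_m)\lambda^{2m+2}
&=\frac12\sum_{m\ge0}\frac{(-1)^m\lambda^{2m+2}}{(2m+2)!}
=\frac{1-\cos\lambda}{2}.
\end{align*}
Now multiply \eqref{relation} by $\lambda^{2g+2}$ and sum over $g\ge0$. The
result is
\[
-\frac{\lambda\sin\lambda}{4}\,B(2\lambda)
+\frac{1-\cos\lambda}{2}\,B(\lambda)^2=0,
\]
which is \eqref{dup}.
\end{proof}

This completes the proof of Theorem~\ref{ov}.

\begin{example}
For $g=1$, relation \eqref{relation} reads
$\frac1{24}-b_1-\frac1{48}+\frac12b_1=0$, so $b_1=\frac1{24}$. For $g=2$ it
then becomes $\frac{49}{11520}-\frac72b_2=0$, so $b_2=\frac7{5760}$. These
agree with the known values.
\end{example}

\end{document}
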